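\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\IEmb}{\Im Emb}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
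\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symplectic balls and pseudoholomorphic lines]{Symplectic balls and pseudoholomorphic lines in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos, K\k{e}dra and Pinsonnault showed that the space of $n\leq 4$ disjoint symplectic balls in $\cp^2$ has the homotopy type of an explicit Zariski open set of configurations of $n$ points. We give a short proof that treats all capacities at once. Both spaces are compared with a space of configurations in almost complex projective planes. The main step is an inflation along two pseudoholomorphic lines that cover the points.
\end{abstract}

\subjclass[2020]{Primary 53D35; Secondary 57R17, 32Q65, 55R80}
\keywords{Symplectic embeddings; configuration spaces; pseudoholomorphic lines; inflation}

\maketitle
\tableofcontents

\section{Introduction}

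\paragraph{\bf Background.}
Let $M=\cp^2$ carry the Fubini--Study form $\om$, scaled so that lines have area $1$. Let $B(c)=\{\pi|z|^2\leq c\}\subset\C^2$ be the closed ball of capacity $c$. For capacities $\bc=(c_1,\dots,c_n)$, write $\Emb_n(\bc,M)$ for the space of symplectic embeddings of $\mB=B(c_1)\sqcup\dots\sqcup B(c_n)$ into $M$. The space of unparametrized balls is the quotient
\[
\IEmb_n(\bc,M)=\Emb_n(\bc,M)\Big/\prod_i\Symp(B(c_i)).
\]
We always assume that
\[
1>c_1\geq\dots\geq c_n>0,\qquad c_i+c_j<1\quad\text{for } i\neq j .
\]
The last condition is Gromov's obstruction to packing two balls \cite{Gr85}.

McDuff \cite{McD98} proved that these spaces are connected. Lalonde and Pinsonnault \cite{LP04} related the higher homotopy of spaces of balls to symplectomorphism groups of blow-ups, and Pinsonnault \cite{P08} settled the cases $n=1,2$. Anjos, K\k{e}dra and Pinsonnault \cite{AKP23} then found the homotopy type for $n=3,4$. Their proof starts from the stability theorem of \cite{ALLP} and stratifies the almost complex structures on the blow-up by their negative spheres. It computes a stabilizer and an isotropy representation for each stratum, and matches the resulting homotopy pushouts with those of the $\PGL(3)$ action on the space $\Conf_n(M)$ of ordered configurations. Recently the same authors \cite{AKP26} treated any number of balls of total capacity less than $1$, again by means of the stability theorem.

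\medskip
\paragraph{\bf Main results.}
We give a direct proof of the following two theorems of \cite{AKP23}. Let $F_0\subset\Conf_n(M)$ consist of the configurations with no three points on a line. For $|I|\geq3$, let $F_I$ consist of those in which some line contains exactly the points $p_i$ with $i\in I$. Put $c_I=\sum_{i\in I}c_i$.

\begin{theorem}\label{T:three}
The space $\IEmb_3(\bc,M)$ is homotopy equivalent to $F_0\simeq\U(3)/T^3$ when $c_{123}\geq1$, and to $\Conf_3(M)$ when $c_{123}<1$.
\end{theorem}

\begin{theorem}\label{T:four}
The space $\IEmb_4(\bc,M)$ is homotopy equivalent to the following subspace of $\Conf_4(M)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
Capacities & Subspace\\ \hline\hline
$1\leq c_{234}$ & $F_0\simeq\PU(3)$\\ \hline
$c_{234}<1\leq c_{134}$ & $F_0\cup F_{234}$\\ \hline
$c_{134}<1\leq c_{124}$ & $F_0\cup F_{234}\cup F_{134}$\\ \hline
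$c_{124}<1\leq c_{123}$ & $F_0\cup F_{234}\cup F_{134}\cup F_{124}$\\ \hline
$c_{123}<1\leq c_{1234}$ & $F_0\cup F_{234}\cup F_{134}\cup F_{124}\cup F_{123}$\\ \hline
$c_{1234}<1$ & $\Conf_4(M)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Call a set of indices $I$ \emph{heavy} if $c_I\geq1$, and \emph{light} otherwise. Heavy sets have at least three elements. In all eight cases above, the answer is
\[
F_\bc=\{p\in\Conf_n(M)\mid \text{there is no heavy $I$ such that the $p_i$, $i\in I$, lie on a line}\}.
\]
This definition makes sense for the $J$-holomorphic lines of any $\om$-tame almost complex structure $J$. Letting $J$ vary gives a space $\mX_\bc$ of pairs $(J,p)$, and both theorems follow from one statement.

\begin{theorem}\label{T:intro}
For $n\leq4$, both $F_\bc$ and $\IEmb_n(\bc,M)$ are weakly homotopy equivalent to $\mX_\bc$.
\end{theorem}

The comparison with $F_\bc$ holds because the collinearity conditions involve only one line or one triangle, and these move by isotopies as $J$ varies. For the comparison with balls, an area estimate shows that the centres of a packing define a point of $\mX_\bc$. Conversely, given $(J,p)\in\mX_\bc$, we cover the points by two lines and inflate along them. This produces a form taming $J$ for which small neighbourhoods of the points are balls of the required capacities. Such forms make up a convex set, so they can be chosen in families, and Moser's argument turns them into families of packings.

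The proof quotes the basic properties of $J$-holomorphic lines and two general lemmas of \cite{LP04} on reparametrizing balls. It uses no result of \cite{AKP23}. It also needs neither the stability theorem, nor Seiberg--Witten theory, nor a classification of negative curves, and connectedness of the embedding space comes out as a consequence. In Section~\ref{S:further} we recover the description of the stabilizer of a packing in \cite{AKP23} and the small ball theorem of \cite{AKP26}. We do not revisit the cohomology computations of \cite{AKP23}.

Several ingredients have earlier sources. The area estimate is Gromov's. Passing between balls and taming forms by radial maps and Moser's argument is due to McDuff and Polterovich \cite{MP94}; see \cite{EV} for a later use with integrable structures. Combining inflation with the convexity of taming forms to control families is an idea of McDuff \cite{McD01}, which was applied to balls in \cite{LP04}. The tame inflation lemma comes from \cite{McD01,Bu11}, and its proof was completed in \cite{CPP}. Inflation along several curves in small steps appears in \cite{LU06} and in Zhang's Nakai--Moishezon theorems \cite{Zh17}. We prove the versions that we use. The contribution of this paper is the space $\mX_\bc$ and the direct comparison that it allows.

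\medskip
\paragraph{\bf Organization of the paper.}
Section~\ref{S:setting} defines the comparison maps, states Theorem~\ref{T:intro} precisely, and deduces Theorems~\ref{T:three} and~\ref{T:four} from it. Section~\ref{S:conf} compares $\mX_\bc$ with $F_\bc$. Section~\ref{S:inflation} constructs the taming forms, and Section~\ref{S:lifting} uses them to finish the proof. Section~\ref{S:further} contains two complements.

\section{Symplectic balls and \texorpdfstring{$J$}{J}-holomorphic lines}\label{S:setting}

\subsection{General setting}
We abbreviate the two embedding spaces to $\Emb$ and $\IEmb$. Spaces of smooth objects carry the $C^\infty$-topology, and families are continuous. A $2$-form $\tau$ \emph{tames} $J$ if $\tau(v,Jv)>0$ for all $v\neq0$. This condition is convex in $\tau$, is $C^0$-open on compact sets, and makes $\tau$ nondegenerate. Let $\mJ$ be the contractible space of almost complex structures on $M$ tamed by $\om$.

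On $\C^2$ we write $J_0$ for the complex structure, $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, $\om_0=d\lambda_0$ and $\mu=\pi|z|^2$. Let $q\colon\C^2\setminus0\to\cp^1$ be the projection and $\sigma$ the invariant area form on $\cp^1$ of area $1$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$ we have
\[
dd^c\mu=\om_0,\qquad dd^c\log\mu=d(\lambda_0/\mu)=q^*\sigma .
\]
A map is \emph{radial} if it has the form $z\mapsto k(|z|)z$ with $k>0$.

We use two standard extension properties. First, every embedding of closed balls close to a given one $\psi$ is of the form $g\circ\psi$. Here the diffeomorphism $g$ of $M$ depends continuously on the embedding, is the identity at $\psi$, and can be taken symplectic if the embeddings are. Second, a compact family in $\Emb$ extends to a family of symplectic embeddings of slightly larger balls. The symplectic statements follow from the smooth ones by Moser's argument relative to the balls.

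The next result is stated in \cite{LP04} for one ball. Its proof is local and applies to each ball of $\mB$ separately.

\begin{theorem}[{\cite[Lemmas 2.1 and 2.2]{LP04}}]\label{T:LP}
The map $\Emb\to\IEmb$ is a locally trivial principal bundle, and its group $\prod_i\Symp(B(c_i))$ retracts onto $\U(2)^n$. The orbit maps of the action of $\Symp(M)$ on $\IEmb$ have local sections.
\end{theorem}

\subsection{Configurations in almost complex planes}
For $J\in\mJ$, a \emph{$J$-line} is a $J$-holomorphic sphere in the class $L$ of a line.

\begin{theorem}\label{T:lines}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite[2.4.A]{Gr85} Two distinct points lie on a unique $J$-line. It is embedded and depends continuously on $J$ and on the points. Distinct $J$-lines meet once, transversally.
\item \cite{IS00} If $J_\nu\to J$ in the $C^0$-topology, then a sequence of $J_\nu$-holomorphic spheres of bounded area has a subsequence that Gromov converges to a stable $J$-holomorphic curve.
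\end{enumerate}
\end{theorem}

\begin{definition}
The space $\mX_\bc$ consists of the pairs $(J,p)\in\mJ\times\Conf_n(M)$ such that $\{i\mid p_i\in\ell\}$ is light for every $J$-line $\ell$.
\end{definition}

The standard complex structure $J_{FS}$ gives an inclusion $\iota\colon F_\bc\to\mX_\bc$, $p\mapsto(J_{FS},p)$.

\begin{lemma}\label{L:open}
The set $\mX_\bc$ is open in $\mJ\times\Conf_n(M)$ even when $\mJ$ has the $C^0$-topology.
\end{lemma}
\begin{proof}
Suppose that $(J_\nu,p_\nu)\to(J,p)$, and that for a fixed heavy $I$ the points $p_{\nu,i}$, $i\in I$, lie on a $J_\nu$-line. A subsequence of these lines converges to a stable curve in class $L$ through the $p_i$, $i\in I$. Since $L$ has the least positive area of any class, the image of this curve is a $J$-line.
\end{proof}

\subsection{Adapted almost complex structures}
We say that $J\in\mJ$ is \emph{adapted} to $\phi\in\Emb$ if $\phi^*J$ is $\U(2)$-invariant on each ball. This is the case if $\phi$ is \emph{$J$-holomorphic}, that is, if $\phi^*J=J_0$. We allow the more general structures because they are preserved by the radial isotopies of Section~\ref{S:lifting}. Set
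\[
\widehat\mY_\bc=\{(\phi,J)\mid J\text{ is adapted to }\phi\},\qquad \mY_\bc=\widehat\mY_\bc/\U(2)^n .
\]

\begin{lemma}\label{L:adapted}
The projection $\widehat\mY_\bc\to\Emb$ is a fibre bundle with contractible fibres, and so is its restriction to the pairs in which $\phi$ is $J$-holomorphic. The induced map $\im\colon\mY_\bc\to\IEmb$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Local triviality follows from the first extension property. Given $\phi$, choose an $\om$-compatible $J_1$ for which $\phi$ is holomorphic. The Cayley transform $J\mapsto(J+J_1)^{-1}(J-J_1)$ identifies $\mJ$ with the convex set of $J_1$-antilinear endomorphisms of $TM$ of pointwise norm less than $1$; see \cite[Section 2.5]{MS17}. The two fibres correspond to the endomorphisms that are invariant, respectively zero, on the balls. Both sets are convex and contain $0$.

The compact Lie group $\U(2)^n$ acts freely, so $\widehat\mY_\bc\to\mY_\bc$ is a principal bundle. Comparing its homotopy sequence with that of the bundle in Theorem~\ref{T:LP} proves the last claim.
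\end{proof}

\begin{lemma}\label{L:area}
Let $J$ be adapted to $\phi$, and let $p$ be the configuration of centres. Then $\phi^*J=J_0$ at the centres, and $(J,p)\in\mX_\bc$.
\end{lemma}
\begin{proof}
Work in one ball $B(c_i)$. At the origin $J$ commutes with $\U(2)$, so it is $\pm J_0$, and tameness fixes the sign. At $z\neq0$ it commutes with the circle that fixes $z$ and rotates $z^\perp$. Hence it preserves $\C z$ and $z^\perp$, and equals $J_0$ on $z^\perp$. It follows that $q$ is $J$-holomorphic, so $q^*\sigma$ is nonnegative on $J$-holomorphic curves.

Let $\ell$ be a $J$-line through the centre, and let $A(t)$ be the area of $\ell\cap B(t)$. For regular values $t$ of $\mu|_\ell$ we have $A(t)/t=\int_{\ell\cap\partial B(t)}\lambda_0/\mu$. This is nondecreasing in $t$ by Stokes' theorem, and it tends to $1$ as $t\to0$. Thus $A(c_i)\geq c_i$. A line has area $1$ and is not contained in the balls, so $\{i\mid p_i\in\ell\}$ is light.
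\end{proof}

We obtain a map $\ev\colon\mY_\bc\to\mX_\bc$ sending $[\phi,J]$ to $(J,p)$.

\subsection{The main geometric result and a proof of Theorems \ref{T:three} and \ref{T:four}}\label{SS:main}
Here is the precise form of Theorem~\ref{T:intro}.

\begin{theorem}\label{T:main}
For $n\leq4$, the $\PU(3)$-equivariant maps
\[
F_\bc\xrightarrow{\ \iota\ }\mX_\bc\xleftarrow{\ \ev\ }\mY_\bc\xrightarrow{\ \im\ }\IEmb_n(\bc,M)
\]
are weak homotopy equivalences.
\end{theorem}

Lemma~\ref{L:adapted} deals with $\im$. We treat $\iota$ in Section~\ref{S:conf} and $\ev$ in Section~\ref{S:lifting}.

\begin{proof}[Proof of Theorems \ref{T:three} and \ref{T:four}]
For $n=4$ we have $c_{234}\leq c_{134}\leq c_{124}\leq c_{123}<c_{1234}$. Listing the heavy sets shows that the subspace named in each case of either theorem is $F_\bc$. The set $F_0$ is the homogeneous space $\GL(3,\C)/(\C^*)^3\simeq\U(3)/T^3$ for $n=3$, and $\PGL(3)\simeq\PU(3)$ for $n=4$.

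By Theorem~\ref{T:main} and Whitehead's theorem, it remains to see that $\IEmb$ has the homotopy type of a CW complex. It is path connected because $F_\bc$ is. By Theorem~\ref{T:LP} it is therefore the quotient of the metrizable group $\Symp(M)$ by a closed subgroup, and the quotient map has local sections. So $\IEmb$ is metrizable, and is locally a retract of open subsets of the Fr\'echet manifold $\Symp(M)$. Such a space is an absolute neighbourhood retract, and hence has CW type \cite{Pa66}.
\end{proof}

\section{The homotopy type of \texorpdfstring{$\mX_\bc$}{X}}\label{S:conf}

\begin{lemma}\label{L:isotopy}
Let $\ell_1,\dots,\ell_m\subset M$ be closed embedded surfaces, pairwise transverse and without triple points. For all nearby surfaces $\ell_1',\dots,\ell_m'$ there is a diffeomorphism of $M$, depending continuously on them, that takes each $\ell_j'$ to $\ell_j$.
\end{lemma}
\begin{proof}
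Choose a tubular neighbourhood of $\ell_j$ that meets the other $\ell_k$ in fibres. A surface close to $\ell_j$ is the graph of a small section. A fibrewise translation, cut off away from the zero section, moves this graph to $\ell_j$ and preserves the other $\ell_k$. Do this for $j=1,\dots,m$ in turn.
\end{proof}

\begin{proposition}\label{P:conf}
Let $n$ be arbitrary, and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item every heavy set contains $\{1,2\}$;
\item $\{1,2,3\}$ is heavy, and every heavy set contains at least two of its elements.
\end{enumerate}
Then $\iota\colon F_\bc\to\mX_\bc$ is a weak homotopy equivalence. For $n\leq4$, one of (a) and (b) always holds.
\end{proposition}
\begin{proof}
If $n=1$, then $\mX_\bc=\mJ\times M$ and the claim is clear. Let $n\geq2$.

(a) Consider the map $\mX_\bc\to\mJ\times\Conf_2(M)$ that forgets $p_3,\dots,p_n$. Let $\ell$ be the $J$-line through $p_1$ and $p_2$. The fibre consists of the ways to complete the configuration so that $\{i\mid p_i\in\ell\}$ is light. It depends only on $(\ell,p_1,p_2)$, naturally under diffeomorphisms of $M$. Nearby triples are identified by Lemma~\ref{L:isotopy}, followed by a diffeomorphism that slides the two points along the line. So the map is a fibre bundle. Its restriction over $\{J_{FS}\}\times\Conf_2(M)$ is $F_\bc$, and the claim follows because $\mJ$ is contractible.

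(b) Put $\bc'=(c_1,c_2,c_3)$ and consider the forgetful map $\mX_\bc\to\mX_{\bc'}$. A point of the base determines a triangle of three transverse $J$-lines. The conditions on the remaining points involve only the sides and vertices of this triangle, so the map is a fibre bundle by Lemma~\ref{L:isotopy}. Its restriction over $F_{\bc'}$ is $F_\bc$. By (a), the inclusion $F_{\bc'}\to\mX_{\bc'}$ is a weak equivalence, and hence so is $\iota$.

Finally let $n\leq4$. If $\{1,2,3\}$ is heavy, then (b) holds because heavy sets have at least three elements. Otherwise the only possible heavy set is $\{1,2,3,4\}$, and (a) holds.
\end{proof}

\section{Inflation along two lines}\label{S:inflation}

The aim of this section is Proposition~\ref{P:forms}, which concerns a single almost complex structure. Since $\int_0^\delta dr/r=\infty$, for every $\delta>0$ there is a smooth nonincreasing function $\rho$ on $[0,\infty)$ with
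\begin{equation}\label{E:cutoff}
\rho=1\text{ near }0,\qquad \rho=0\text{ on }[\delta,\infty),\qquad r|\rho'(r)|\leq\delta .
\end{equation}
The constants implicit in $O(\cdot)$ below do not depend on $\delta$.

\subsection{Taming classes}
Let $(X,J)$ be a closed almost complex $4$-manifold. A \emph{taming class} is the cohomology class of a closed form that tames $J$. The taming classes form a convex set. In this subsection a \emph{curve} is a closed, connected, embedded $J$-holomorphic curve, and we use the same letter for its Poincar\'e dual class.

The following is the tame inflation lemma \cite{McD01,Bu11,CPP}. We use the usual Thom form, but take the normal bundle with respect to the Hermitian metric instead of the symplectic form. This makes the preparatory step of \cite{CPP} unnecessary.

\begin{lemma}\label{L:inflation}
Let $\alpha$ be a taming class and $C$ a curve. If $s\geq0$ and $(\alpha+sC)\cdot C>0$, then $\alpha+sC$ is a taming class.
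\end{lemma}
\begin{proof}
Let $\tau$ be a taming form in class $\alpha$, and give $X$ the Hermitian metric with $|v|^2=\tau(v,Jv)$. The orthogonal complement $N$ of $TC$ is a Hermitian line bundle, with projection $\pi_N\colon N\to C$ and fibre norm $r$. Use the exponential map to identify a neighbourhood of its zero section with a neighbourhood of $C$. Put $k=(C\cdot C)/(\alpha\cdot C)$, so that $1+sk>0$. Choose a unitary connection whose angular form $\theta$, of integral $1$ on the fibre circles, satisfies $d\theta=-k\,\pi_N^*\tau$. With $\rho$ as in \eqref{E:cutoff}, the form
\[
\eta=-d(\rho(r)\theta)=|\rho'|\,dr\wedge\theta+k\rho\,\pi_N^*\tau
\]
extends smoothly across $C$. It is a Thom form, so it represents $C$.

Let $V\colon TN\to N$ be the vertical projection of the connection. At points of $C$, the maps $V$ and $d\pi_N$ are the orthogonal projections onto $N$ and $TC$, and both are complex linear. Hence, for a unit vector $v$ at distance $r$ from $C$,
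\begin{gather*}
2\pi r\,(dr\wedge\theta)(v,Jv)=|Vv|^2+O(r)|Vv|\geq-O(r^2),\\
-O(r)\leq(\pi_N^*\tau)(v,Jv)\leq1+O(r).
\end{gather*}
Since $r|\rho'|\leq\delta$, and $r\leq\delta$ on the support of $\eta$, we get
\[
(\tau+s\eta)(v,Jv)\geq\min(1,1+sk)-O(\delta).
\]
This is positive for small $\delta$.
\end{proof}

\begin{lemma}\label{L:several}
Let $\alpha_0$ be a taming class, let $C_1,\dots,C_m$ be curves, and let $\alpha_1=\alpha_0+\sum s_jC_j$ with $s_j\geq0$. If $\alpha_1\cdot C_j>0$ for all $j$, then $\alpha_1$ is a taming class.
\end{lemma}
\begin{proof}
We may assume that $s=\sum s_j>0$. Put $\alpha_t=(1-t)\alpha_0+t\alpha_1$. The numbers $\alpha_t\cdot C_j$, $t\in[0,1]$, have a positive lower bound. So there is an integer $K\geq1$ with $(\alpha_t+\frac sKC_j)\cdot C_j>0$ for all $t$ and $j$. If $\alpha_t$ is a taming class, then so is each $\alpha_t+\frac sKC_j$, by Lemma~\ref{L:inflation}. Their average with weights $s_j/s$ is $\alpha_{t+1/K}$, which is therefore a taming class. We reach $\alpha_1$ in $K$ steps.
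\end{proof}

Note that the curves may meet in any way, or coincide.

\subsection{Blowing down a taming form}
The next lemma is a version of the blow-down of \cite{MP94}. It relies on the familiar gluing of K\"ahler potentials by a regularized maximum.

\begin{lemma}\label{L:down}
Let $b\colon\widetilde B\to B(\epsilon)$ be the complex blow-up at the origin, with exceptional curve $E$. Let $\tilde\tau$ be a closed taming form on $\widetilde B$ with $\int_E\tilde\tau=a>c$. Then for all large $R$ there is a closed form on $B(\epsilon)$ that tames $J_0$, agrees with $\tilde\tau$ near the boundary, and equals $R^2\om_0$ on $R^{-1}B(c)$.
\end{lemma}
\begin{proof}
The map $q$ makes $\widetilde B$ a disc bundle over $E=\cp^1$, with fibre norm $r=|z|$. The form $\tau'=q^*(\tilde\tau|_E)+b^*\om_0$ is K\"ahler and has the same pull-back to $E$ as $\tilde\tau$. The fibrewise Poincar\'e lemma gives $\tau'-\tilde\tau=d\beta$ with $|\beta|=O(r)$. In
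\[
\tilde\tau+d(\rho\beta)=(1-\rho)\tilde\tau+\rho\tau'+\rho'\,dr\wedge\beta
\]
the last term is $O(\delta)$, so this form is taming for small $\delta$. We may therefore assume that $\tilde\tau=\tau'$ on $\{\mu\leq\epsilon'\}$ for some $0<\epsilon'<\epsilon$. Write $\tilde\tau|_E=a\sigma+dd^cf$. Then on $\{0<\mu\leq\epsilon'\}$ we have
\[
\tilde\tau=dd^cu,\qquad u=\mu+a\log\mu+f\circ q .
\]

Fix $a'$ with $c<a'<a$. Choose a smooth function $\Phi$ on $[0,\infty)$ with $\Phi(t)=t$ for $t\leq c$, $(t\Phi')'>0$ and $t\Phi'<a'$. Then $\Phi(\mu)$ is strictly plurisubharmonic on $\C^2$, and $\Phi(t)\leq c+a'\log(t/c)$ for $t\geq c$. Put
\[
v_R=\Phi(R^2\mu)-a'\log R^2-A .
\]
On the sphere $\{\mu=\epsilon'\}$ we have $v_R\leq c+a'\log(\epsilon'/c)-A$ for all large $R$. So we can fix $A$, independently of $R$, such that $v_R<u-1$ there. On $\{0<\mu\leq c/R^2\}$ we have
\[
v_R-u\geq(a-a')\log R^2-\text{const},
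\]
which exceeds $1$ for large $R$. A regularized maximum of $u$ and $v_R$ \cite[Lemma I.5.18]{De} is smooth and strictly plurisubharmonic, and equals the larger function wherever the two differ by more than $1$. It thus equals $u$ near $\{\mu=\epsilon'\}$, and equals $R^2\mu$ plus a constant on $R^{-1}B(c)$. Its $dd^c$, extended by $\tilde\tau$, is the required form.
\end{proof}

\subsection{Balls of prescribed capacities}

\begin{proposition}\label{P:forms}
Let $n\leq4$ and $(J,p)\in\mX_\bc$. Let $\psi$ be a $J$-holomorphic embedding of $n$ disjoint copies of $B(\epsilon)$ with centres $p$; it need not be symplectic. Then for all large $R$ there is a closed form $\tau_R$ on $M$ that tames $J$, is cohomologous to $\om$, and satisfies
\[
\psi^*\tau_R=R^2\om_0\quad\text{on }R^{-1}\mB .
\]
Outside the image of $\psi$, the form $\tau_R$ does not depend on $R$.
\end{proposition}
\begin{proof}
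Increase all the $c_i$ by the same small amount to numbers $a_i$, so that light sets stay light. There are $J$-lines $\ell_k$ and weights $w_k\geq0$ such that
\begin{equation}\label{E:cover}
w:=\sum_kw_k<1,\qquad m_i:=\sum_{k\,:\,p_i\in\ell_k}w_k\geq a_i\quad\text{for all }i .
\end{equation}
Indeed, take a line through $p_1,p_2$ with weight $a_1$ and a line through $p_3,p_4$ with weight $a_3$, and recall that $a_1+a_3<1$. If $n<4$, ignore the missing points, and omit the second line if $n\leq2$.

Let $b\colon\widetilde M\to M$ be the complex blow-up at $p$ in the charts $\psi$. It has exceptional curves $E_i$, and $J$ lifts to it. Let $\chi$ be a cut-off function supported in the charts and equal to $1$ near $p$. The form $\kappa=dd^c(\chi\log\mu)$ extends over the $E_i$ as $q^*\sigma$. Now $b^*\om$ is nonnegative on complex tangent lines and vanishes only on those tangent to an $E_i$. The form $q^*\sigma$ is also nonnegative, and is positive on the latter lines. Hence $(1-w)b^*\om+\delta\kappa$ is taming for small $\delta>0$. Its class is
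\[
\alpha_0=(1-w)L-\delta\sum_iE_i .
\]

The proper transform $C_k$ of $\ell_k$ is an embedded curve in class $L-\sum_{p_i\in\ell_k}E_i$, and
\[
\alpha_1:=L-\sum_ia_iE_i=\alpha_0+\sum_kw_kC_k+\sum_i(m_i-a_i+\delta)E_i .
\]
The coefficients on the right are nonnegative by \eqref{E:cover}. We have $\alpha_1\cdot E_i=a_i>0$. We also have $\alpha_1\cdot C_k=1-\sum_{p_i\in\ell_k}a_i>0$, because $(J,p)\in\mX_\bc$. By Lemma~\ref{L:several}, the class $\alpha_1$ contains a taming form. Applying Lemma~\ref{L:down} to it in each chart gives $\tau_R$. This form is cohomologous to $\om$ outside the charts, and hence on $M$.
\end{proof}

\section{From configurations of points to symplectic balls}\label{S:lifting}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:adapted} and Proposition~\ref{P:conf}, only $\ev$ remains. Let $D$ be a closed disc of any dimension $\geq0$, and consider maps
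\[
x\colon D\to\mX_\bc,\quad x(s)=(J_s,p_s),\qquad y\colon\partial D\to\mY_\bc,\qquad \ev\circ\,y=x|_{\partial D}.
\]
It suffices to deform $x$ and $y$, preserving the last relation, until $y$ extends to a lift of $x$.

\medskip\noindent
\emph{Step 1: normalization along the boundary.}
Since $D$ is contractible, we can choose a family of frames $\xi_{s,i}\colon\C^2\to(T_{p_{s,i}}M,J_s)$, $s\in D$, that are unitary for the norm $|v|^2=\om(v,J_sv)$. By Lemma~\ref{L:area}, for $s\in\partial D$ the point $y(s)$ has a unique representative $(\phi_s,J_s)$ whose derivatives at the centres are the $\xi_{s,i}$. Extend the family $\phi_s$ symplectically to a union $\mB^+$ of slightly larger balls.

By Lemma~\ref{L:adapted} applied to $\mB^+$, there is a family $J_s'\in\mJ$, $s\in\partial D$, for which $\phi_s$ is holomorphic on $\mB^+$. By the same lemma applied to $\mB$, it is homotopic to $J_s$ through structures adapted to $\phi_s|_\mB$. Attach to $D$ a collar carrying this homotopy, and then a second collar $W$ on which all the data are constant in the normal direction. We may thus assume that, for $s\in W$, the embedding $\phi_s$ is defined and $J_s$-holomorphic on $\mB^+$, with derivatives $\xi_{s,i}$ at the centres.

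\medskip\noindent
\emph{Step 2: holomorphic charts.}
In exponential coordinates at $p_{s,i}$, interpolate between $\phi_s$ and the linear map $\xi_{s,i}$ by a cut-off function of $s$. After shrinking $W$, we get for small $\epsilon$ a family $\psi_s$, $s\in D$, of smooth embeddings of $n$ copies of $B(\epsilon)$. They have centres $p_s$ and derivatives $\xi_{s,i}$ there, and $\psi_s=\phi_s$ for $s\in W$.

In these charts $J_s$ is a matrix-valued function with $J_s(0)=J_0$. Let $\chi\colon\C^2\to[0,1]$ vanish near $0$ and equal $1$ outside a small ball $B(\delta)$. Deform $J_s$ through the structures
\[
z\mapsto J_s\big((1-t+t\chi(z))z\big),\qquad 0\leq t\leq1 .
\]
The deformation is constant for $s\in W$, and its $C^0$-size tends to $0$ with $\delta$, uniformly in $s$. By Lemma~\ref{L:open} and the compactness of $D$, it stays in $\mX_\bc$ when $\delta$ is small. After decreasing $\epsilon$, we may therefore assume that every $\psi_s$ is $J_s$-holomorphic.

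\medskip\noindent
\emph{Step 3: a family of forms.}
We claim that for large $R$ there is a family of $1$-forms $\beta_s$, $s\in D$, such that
\begin{equation}\label{E:beta}
\om+d\beta_s\text{ tames }J_s,\qquad \psi_s^*(\om+d\beta_s)=R^2\om_0\ \text{ on }R^{-1}\mB .
\end{equation}
These conditions are convex in $\beta_s$, so it is enough to satisfy them locally in $s$.

For $s\in W$, let $h$ be a diffeomorphism of $\mB^+$ that is radial on each ball, is the identity near the boundary, and equals $z\mapsto Rz$ on $R^{-1}\mB$. Its derivative at $z\neq0$ preserves the splitting $\C z\oplus z^\perp$ and the orientation of both summands. So $h^*\om_0$ tames $J_0$, and \eqref{E:beta} holds for
\begin{equation}\label{E:radial}
\beta_s=(\phi_s)_*(h^*\lambda_0-\lambda_0),\quad\text{extended by zero.}
\end{equation}

Near any $s_0\in D$, write $\psi_s=g_s\circ\psi_{s_0}$ for a family of diffeomorphisms with $g_{s_0}=\mathrm{id}$. Take the forms $\tau_R$ given by Proposition~\ref{P:forms} for $(J_{s_0},\psi_{s_0})$. The structure $g_s^*J_s$ equals $J_{s_0}$ on the image of $\psi_{s_0}$, and is close to $J_{s_0}$ on the complement, where $\tau_R$ does not depend on $R$. Hence $(g_s)_*\tau_R$ tames $J_s$ for all $s$ in a neighbourhood of $s_0$ that does not depend on $R$. The Hodge primitives of $(g_s)_*\tau_R-\om$ then satisfy \eqref{E:beta}.

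Cover $D$ by the interior of $W$ in $D$ and finitely many such neighbourhoods disjoint from $\partial D$, and fix $R$ large enough for all of them. A partition of unity gives a family satisfying \eqref{E:beta} on $D$ and \eqref{E:radial} on $\partial D$.

\medskip\noindent
\emph{Step 4: Moser's argument.}
The forms $\om_{s,t}=\om+t\,d\beta_s$, $0\leq t\leq1$, tame $J_s$ and so are symplectic. Let $f_{s,t}$ be the isotopy generated by the vector fields $Z_{s,t}$ with $\om_{s,t}(Z_{s,t},\cdot)=-\beta_s$. Then $f_{s,t}^*\om_{s,t}=\om$, so $f_{s,t}^*J_s\in\mJ$. Since $f_{s,t}$ carries the lines of $f_{s,t}^*J_s$ to those of $J_s$, the formula
\[
x_t(s)=\big(f_{s,t}^*J_s,\ f_{s,t}^{-1}(p_s)\big)
\]
defines a homotopy of $x$ in $\mX_\bc$. By \eqref{E:beta}, the map
\[
\phi_s'\colon\mB\to M,\qquad \phi_s'(z)=f_{s,1}^{-1}\big(\psi_s(z/R)\big)
\]
is a symplectic embedding, and it is holomorphic for $f_{s,1}^*J_s$. Thus $s\mapsto[\phi_s',f_{s,1}^*J_s]$ is a lift of $x_1$ to $\mY_\bc$.

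It remains to check the boundary. Let $s\in\partial D$. The form $\beta_s$ is supported in the chart $\phi_s$, where it is $\lambda_0$ times a function of $|z|$. There $\om_{s,t}=d(G\lambda_0)$ for a function $G$ of $|z|$. Contracting this form with the Euler vector field gives $\lambda_0$ times a function of $|z|$. So $Z_{s,t}$ is a multiple of the Euler field by a function of $|z|$, and $f_{s,t}$ is radial in the chart. In particular $f_{s,t}$ fixes the centres and $f_{s,t}^*J_s$ is adapted to $\phi_s$. Hence
\[
y_t(s)=[\phi_s,f_{s,t}^*J_s]
\]
is a homotopy of $y$ with $\ev\circ\,y_t=x_t|_{\partial D}$. Finally, $\phi_s^{-1}\circ\phi_s'$ is radial and preserves volume, so it is the inclusion $\mB\subset\mB^+$. Therefore $\phi_s'=\phi_s$ on $\mB$, and our lift of $x_1$ extends $y_1$.
\end{proof}

\section{Homotopy orbits and packings by more balls}\label{S:further}

\subsection{Homotopy orbits}
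Write $X_{hG}$ for the Borel construction of a $G$-space $X$. Let $\Stab\subset\Symp(M)$ be the stabilizer of a point of $\IEmb_n(\bc,M)$.

\begin{corollary}\label{C:orbits}
For $n\leq4$, the classifying space $B\Stab$ is weakly homotopy equivalent to $(F_\bc)_{h\PGL(3)}$.
\end{corollary}
\begin{proof}
The group $\PU(3)$ includes as a homotopy equivalence into $\PGL(3)$, and also into $\Symp(M)$ by Gromov's theorem \cite{Gr85}. The maps of Theorem~\ref{T:main} are equivariant, and we saw in Section~\ref{SS:main} that $\IEmb=\Symp(M)/\Stab$. Hence
\[
(F_\bc)_{h\PGL(3)}\simeq(F_\bc)_{h\PU(3)}\simeq\IEmb_{h\PU(3)}\simeq\IEmb_{h\Symp(M)}\simeq B\Stab.\qedhere
\]
\end{proof}

In \cite[Section 2]{AKP23}, the space $B\Stab$ is identified with the homotopy orbit space of a diffeomorphism group acting on almost complex structures on the blow-up. Under that identification, Corollary~\ref{C:orbits} becomes \cite[Theorem 1.6]{AKP23}.

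\subsection{More than four balls}

\begin{theorem}\label{T:more}
Let $n$ be arbitrary, and suppose that $c_1+\dots+c_n<2$. Then $\IEmb_n(\bc,M)$ is weakly homotopy equivalent to $\mX_\bc$. If condition (a) or (b) of Proposition~\ref{P:conf} also holds, then it is homotopy equivalent to $F_\bc$.
\end{theorem}
\begin{proof}
Apart from the last sentence of Proposition~\ref{P:conf}, we used $n\leq4$ only to find lines satisfying \eqref{E:cover}. Choose the $a_i$ so close to the $c_i$ that $w=\max(a_1,\frac12\sum a_i)<1$. Place disjoint half-open intervals $T_i$ of lengths $a_i$ in $[0,2w)$. For $t\in[0,w)$, at most two of them meet $\{t,t+w\}$. Choose a $J$-line $\ell_t$ through the corresponding points, piecewise constant in $t$, and give each line the measure of the set of $t$ for which it is chosen. The total weight is $w$. Since $a_i\leq w$, no $T_i$ contains both $t$ and $t+w$. So the lines through $p_i$ have total weight at least $a_i$.
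\end{proof}

\begin{remark}
If $c_1+\dots+c_n<1$, there are no heavy sets and $F_\bc=\Conf_n(M)$. This case of Theorem~\ref{T:more} is \cite[Theorem 1.1]{AKP26}. Every packing by five balls satisfies $\sum c_i<2$ \cite{Gr85}. For $n=5$, the conjecture of \cite{AKP23} would therefore follow if $\iota\colon F_\bc\to\mX_\bc$ were always a weak equivalence. We have proved this only under (a) or (b).
\end{remark}

\end{document}
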